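\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
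\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\spe}{\mathrm{sp}}

\begin{document}

\title[Siegel Eisenstein classes and relative completion]{Siegel Eisenstein classes do not come from the relative completion of the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, at every level and in every weight at least $17$, the cohomology class of a non-zero holomorphic Siegel Eisenstein series of genus two does not come from the relative completion of the mapping class group. In contrast with genus one, it cannot be obtained from the unipotent fundamental group of the universal curve. The obstruction is a regulator on a product of two modular curves. In level one it is a non-critical value of a symmetric square $L$-function.
\end{abstract}

\maketitle

\section{Introduction}

Eisenstein series of weight two are linear combinations of logarithmic derivatives of modular units. Beilinson's Eisenstein symbol \cite{Be1} extends this classical fact to all weights, and the elliptic polylogarithm \cite{BL} gives a common source for the resulting classes. In topological terms, the Eisenstein classes of genus one can be read off from the action of the mapping class group on the unipotent fundamental group of a punctured torus. This is the starting point of the theory of universal mixed elliptic motives of Hain and Matsumoto \cite{HM}.

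No such source is known for the holomorphic Siegel Eisenstein series of genus two. The polylogarithm of the universal abelian surface gives classes with coefficients in symmetric powers of the standard representation \cite{Wi,Ki}, and these are not the coefficients of the holomorphic series. The classes of the holomorphic series have been studied in \'etale cohomology \cite{Fa,SS}, but in general they are not known to be motivic. Since a general principally polarized abelian surface is a Jacobian, it is natural to ask whether they can be obtained from the universal curve, as in genus one. In this paper we show that they cannot.

To make the question precise, let $\Mod$ be the mapping class group of a closed surface of genus two and let $\Mod[N]$ be the kernel of $\Mod\to\Sp_4(\Z/N)$. Let $\cU_N$ be the category of finite dimensional $\Q[\Mod[N]]$-modules which are successive extensions of algebraic representations of $\Sp_4$. It is the category of representations of a proalgebraic group $\mathcal G_N$, the relative completion of $\Mod[N]$ (see \cite{H1,H2}). For $V$ in $\cU_N$ we have $H^i(\mathcal G_N,V)=\Ext^i_{\cU_N}(\Q,V)$.

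Fix a weight $k$, put $a=k-3$, and let $V$ be the irreducible representation of $\Sp_4$ of highest weight $(a,a)$. Let
$$
I_N=\mathrm{Im}\bigl(H^3(\mathcal G_N,V)\longrightarrow H^3(\Mod[N],V)\bigr).
$$
The Siegel Eisenstein series of weight $k\geq4$ and level $N$ are the functions
$$
E_\varphi(Z)=\frac12\sum_{\ell\in\cL}\varphi(\ell)\,(\ell,\xi(Z))^{-k}.
$$
Here $\cL$ is the set of oriented Lagrangian direct summands of $\Z^4$, the numbers $(\ell,\xi(Z))$ are the usual automorphy factors (see section 2), and $\varphi:\cL\to\C$ is invariant under the principal congruence subgroup $\Gamma_2(N)\subset\Sp_4(\Z)$ and satisfies $\varphi(-\ell)=(-1)^k\varphi(\ell)$. For $k$ even, $\varphi=1$ gives the series $E_k$ of level one. The series $E_\varphi$ defines a closed $V$-valued form of degree three, hence a class
$$
\Eis_\varphi\in H^3(\Mod[N],V)\otimes\C.
$$

\begin{thm}\label{main}
Let $N\geq1$ and $k\geq17$. If $\varphi\neq0$, then $\Eis_\varphi$ does not belong to $I_N\otimes\C$. For $\varphi=1$, the same holds for every even $k\geq14$.
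\end{thm}

We add three comments.
\begin{itemize}
\item The space $I_N$ contains all Yoneda products of extensions in $\cU_N$. In particular it contains all classes pulled back from the Zariski closure of the outer action of $\Mod[N]$ on the unipotent fundamental group of the surface, that is, all classes defined through the Johnson homomorphisms. In the stable range, by contrast, the cohomology of the relative completion surjects onto that of the mapping class group (see the introduction of \cite{H3}).
\item The mixed Hodge structure $I_N$ is of Tate type (compare \cite{Wa}), which excludes the classes of Siegel cusp forms at once. This argument says nothing about $\Eis_\varphi$, which is a complex linear combination of real Hodge classes. Our obstruction is a secondary invariant.
\item The theorem closes one route to the motivic origin of $\Eis_\varphi$. It does not decide whether these classes are motivic, and it does not cover the remaining small weights. We do not know a place where the question it answers is posed formally.
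\end{itemize}

The theorem has a consequence whose statement involves no modular forms.

\begin{cor}\label{abelian}
Let $k\geq14$ be even. Let $\Z^3\subset\Mod$ be generated by the Dehn twists along three disjoint, pairwise non-isotopic, non-separating curves. Then the restriction map $H^3(\Mod,V)\to H^3(\Z^3,V)$ is non-zero, but the map $H^3(\mathcal G_1,V)\to H^3(\Z^3,V)$ is zero.
\end{cor}

The proof takes place on a product $D$ of two modular curves embedded in the Siegel threefold. As $D$ is an affine surface, a class of degree three restricts to zero on it. A Hodge class therefore has a regulator, which is an extension class with values in $H^2(D,V)$. We use two facts about it. First, on $I_N$ a certain cuspidal component of the regulator is a product of two $\Ext^1$ classes of mixed Hodge structures, so it vanishes. Second, for $\Eis_\varphi$ the same component is given by an explicit series of Hecke operators, which is non-zero for a suitable choice of $D$.

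The framework for the first fact is Hain's Hodge theory of relative completions \cite{H1,H2}, although we argue directly with mixed Hodge modules. For the second we follow Beilinson's method \cite{Be1} of pairing a regulator with cusp forms and unfolding an Eisenstein series. The unfolding is a variant of Garrett's pullback formula \cite{Ga}. The idea of obtaining extensions for the symmetric square by restricting Siegel Eisenstein classes to $D$ appears, for Galois representations, in work of Sangiovanni Vincentelli and Skinner \cite{SS}.

The article is organized as follows. Section 2 fixes notation and states the results we quote. Section 3 lifts $I_N$ to a category of variations and proves the vanishing statement (Prop. \ref{kunneth}). Section 4 defines the regulator and reduces the theorem to the non-vanishing of an integral (Cor. \ref{criterion}). Section 5 computes this integral (Prop. \ref{unfold}) and shows that it is non-zero (Prop. \ref{nonzero}). Thm. \ref{main} and Cor. \ref{abelian} are proved in section 6.

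\section{Notations and conventions}

Until section 6 we assume $N\geq3$ and $k\geq6$. We put $a=k-3$ and $n=2a+3$.

\medskip
2.1. Rational mixed Hodge structures are graded polarizable. We call one \emph{Tate} if it is a successive extension of the $\Q(m)$. In the categories of rational and of real mixed Hodge structures, $\Ext^i$ vanishes for $i\geq2$ \cite{Be2}. So a bounded complex $L$ is isomorphic to the sum of its shifted cohomology groups, and there is a natural exact sequence
\begin{equation}\label{uct}
0\to\Ext^1(H^{i+1}L,P)\to\Hom(L,P[-i])\to\Hom(H^iL,P)\to0 .
\end{equation}
A morphism in the derived category which is zero on cohomology is a sum of $\Ext^1$ classes. Hence \emph{the composite of two such morphisms is zero}.

A \emph{variation} on a smooth complex variety $X$ is an admissible variation of rational mixed Hodge structure. We regard it as an object of the bounded derived category of mixed Hodge modules and use the formalism of \cite{Sa}. Variations are stable under extensions in that category. The functor $R\Gamma(X,-)$ is right adjoint to the functor $L\mapsto L_X$ of constant objects. In particular $H^0(X,A)_X$ is a subvariation of $A$ when $X$ is connected.

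\medskip
2.2. Let $\Lambda=M_2(\Z)\oplus\Z$, with the quadratic form $Q(m,r)=r^2-\det m$ and the bilinear form $(x,y)=Q(x+y)-Q(x)-Q(y)$. We write $r(x)$ for the second coordinate of $x$. For $Z=\left(\begin{smallmatrix}z_1&z_2\\z_2&z_3\end{smallmatrix}\right)$ in the Siegel half space $\HH_2$, put
$$
\xi(Z)=\left(\begin{pmatrix}z_1&\det Z\\1&z_3\end{pmatrix},z_2\right),\qquad dZ=dz_1\wedge dz_2\wedge dz_3 .
$$
The coordinates of $\xi(Z)$ are the Pl\"ucker coordinates of the Lagrangian plane attached to $Z$, and $Q(\xi(Z))=0$. Thus $\Lambda$ is the primitive part of $\bigwedge^2\Z^4$. The group $\Sp_4$ acts on it, preserving $Q$, and
$$
\sigma\xi(Z)=J(\sigma,Z)\,\xi(\sigma Z),\qquad \sigma^*dZ=J(\sigma,Z)^{-3}dZ,
$$
where $J$ is the automorphy factor of weight one.

We identify $\cL$ with the set of primitive isotropic vectors of $\Lambda$. The group $\Sp_4(\Z)$ is transitive on $\cL$, and $\Sp_4(\R)$ is transitive on the non-zero real isotropic vectors. The vector $\ell_\infty=\left(\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right),0\right)$ satisfies $(\ell_\infty,\xi(Z))=1$, so that $(\sigma^{-1}\ell_\infty,\xi(Z))=J(\sigma,Z)$.

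The subgroup $\SL_2\times\SL_2$ stabilizing $\HH\times\HH=\{z_2=0\}$ acts by
$$
(\gamma_1,\gamma_2)(m,r)=(\gamma_1m\gamma_2',r),
$$
where $\gamma\mapsto\gamma'$ is the anti-involution which exchanges the two diagonal entries.

\medskip
2.3. Let $S=\Gamma_2(N)\backslash\HH_2$, let $Y=\Gamma(N)\backslash\HH$, and let $D=Y\times Y\subset S$ be the image of $\HH\times\HH$. The translates of $D$ under $\Sp_4(\Z/N)$ are the components of a smooth divisor $\cD$, the locus of products of elliptic curves. The complement $U=S-\cD$ is the moduli space of curves of genus two with level structure. It is aspherical, with fundamental group $\Mod[N]$.

Igusa's modular form $\chi_{10}$ vanishes exactly on $\cD$, and his form $\chi_{12}$ restricts on $\HH\times\HH$ to a non-zero multiple of $\Delta(z_1)\Delta(z_3)$ \cite{Ig}. Therefore $\chi=\chi_{10}^6/\chi_{12}^5$ is a regular function on a Zariski neighbourhood $S'$ of $\cD$, and its zero set is $\cD$.

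\medskip
2.4. A variation on $S$ or $U$ is \emph{standard} if it is attached to an algebraic representation of $\mathrm{GSp}_4$. Standard variations on $Y$ and $D$ are defined in the same way, with $\GL_2$ and $\GL_2\times_{\mathbb G_m}\GL_2$. We give $\Lambda_\Q$ weight two, its Hodge line being spanned by $\xi(Z)$. We realize $V$, of weight $2a$, inside $\Sym^a\Lambda_\Q$: the space $V_\C$ is spanned by the $a$-th powers of isotropic vectors. A homogeneous polynomial of degree $a$ on $\Lambda_\C$ thus defines a linear form on $V_\C$.

Let $W_j$ be the $j$-th symmetric power of the first cohomology of the universal elliptic curve over $Y$. Then
\begin{equation}\label{branch}
V|_D=\bigoplus_{j=0}^a(W_j\boxtimes W_j)(j-a).
\end{equation}
The dual of the $j$-th summand consists of the products of $r^{a-j}$ with the harmonic polynomials of degree $j$ in $m$. We shall use the following results.
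\begin{itemize}
\item[(a)] We have $H^1(S,A)=0$ for every standard $A$, because $\Gamma_2(N)$ is a lattice in a simple group of real rank two (\cite{Ma} Chap. IX).
\item[(b)] We have $\Gr_F^pH^*(S,V)=0$ unless $p\in\{0,a+1,a+2,2a+3\}$ (\cite{FC} VI.5.5).
\item[(c)] Let $\cX\to S$ be the $a$-fold fiber power of the universal abelian surface, which has dimension $n$. Let $du$ be the standard holomorphic volume form along the fibers. For a modular form $F$ of weight $k$, the form $F\,dZ\wedge du$ has logarithmic poles on a smooth toroidal compactification of $\cX$ (\cite{FC} VI.1.1). Its $n$-fold residues are multiples of the constant terms of $F$ at the zero dimensional cusps.
\end{itemize}

\medskip
2.5. For $j\geq1$ put $w=j+2$, and let $S_w$ be the space of cusp forms of weight $w$ on $\Gamma(N)$. The complex $R\Gamma(Y,W_j)$ is concentrated in degree one. By the theorems of Eichler--Shimura and Manin--Drinfeld, $H^1(Y,W_j)$ is the direct sum of a Tate structure, spanned over $\C$ by holomorphic Eisenstein series, and of a pure structure $M_j$ with
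$$
M_j\otimes\C=M_j^{j+1,0}\oplus M_j^{0,j+1}=S_w\oplus\overline{S_w}.
$$
We write $\pi_j:R\Gamma(Y,W_j)\to M_j[-1]$ for the projection. For $h\in\SL_2(\R)$, the usual right action of weight $w$ is written $g\mapsto g|h$.

\section{Variations with standard graded pieces}

\begin{defn}
For $X=U$, $Y$ or $D$, let $\cC(X)$ be the category of variations on $X$ which are successive extensions of standard ones.
\end{defn}

An irreducible standard variation has irreducible monodromy. So $\cC(X)$ is stable under subquotients, and it is a neutral Tannakian category. Its objects with trivial monodromy are the $T_X$ with $T$ Tate. Morphisms in $D^b(\cC(X))$ induce morphisms in the derived category of mixed Hodge modules, which we denote by the same letters.

\subsection{Lifting the cohomology of the relative completion}

The results of this subsection are forms of results in \cite{H2} and \cite{Wa}. We prove them in the form that we need.

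\begin{lem}\label{h1}
For $A$ in $\cC(U)$, the mixed Hodge structure $H^1(U,A)$ is Tate.
\end{lem}

\begin{proof}
By the long exact sequence we may assume that $A$ is standard. By 2.4 (a) and the Gysin sequence, $H^1(U,A)$ embeds in $H^0(\cD,A)(-1)$. On each component of $\cD$, the flat sections of $A$ are the invariants of $\SL_2\times\SL_2$. The group $\GL_2\times_{\mathbb G_m}\GL_2$ acts on them through the determinant, so they form a Tate structure.
\end{proof}

\begin{lem}\label{efface}
Let $A$ be in $\cC(U)$ and let $A\to B$ be a monomorphism in $\cU_N$. There is a monomorphism $A\to A'$ in $\cC(U)$ which extends to a morphism of local systems $B\to A'$.
\end{lem}

\begin{proof}
Assume first that $B/A$ is irreducible. It underlies a standard variation $W$. By Lem. \ref{h1}, $T=H^1(U,W^\vee\otimes A)$ is Tate. The map
$$
\Ext^1(T_U\otimes W,A)=\Hom(T,R\Gamma(U,W^\vee\otimes A)[1])\longrightarrow\Hom(T,T)
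$$
is surjective by 2.1. Let $A'$ be an extension which lifts the identity. If $t\in T$ is the class of the extension of local systems $B$, then $B$ is the pull-back of $A'$ along $t\otimes\mathrm{id}:W\to T_U\otimes W$. This gives the map $B\to A'$.

In general, choose $A\subset B_1\subset B$ with $B_1/A$ irreducible, and construct $B_1\to A_1$ as above. The push-out of $B$ along $B_1\to A_1$ is an extension of $B/B_1$ by $A_1$. We conclude by induction on the length of $B/A$.
\end{proof}

\begin{pro}\label{lift}
There are a Tate structure $T$ and a morphism $u:T_U\to V[3]$ in $D^b(\cC(U))$ such that the induced map $T\to H^3(U,V)$ has image $I_N$. In particular $I_N$ is a Tate substructure of $H^3(U,V)$.
\end{pro}

\begin{proof}
Represent a class $\alpha\in I_N$ by an exact sequence $0\to V\to B^0\to B^1\to B^2\to\Q\to0$ in $\cU_N$. Lem. \ref{efface} gives $V\to A^0$ and $B^0\to A^0$. Push out $B^0/V\to B^1$ along $B^0/V\to A^0/V$ and apply the lemma again, then repeat this once more. We obtain an exact sequence
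$$
0\to V\to A^0\to A^1\to A^2\to A^3\to0
$$
in $\cC(U)$, and a map of complexes of local systems from the first sequence to the second which is the identity on $V$. So $\alpha$ is the image of a flat section of $A^3$ under the iterated connecting map. Put $T_\alpha=H^0(U,A^3)$ and let $u_\alpha$ be the composite $(T_\alpha)_U\to A^3\to V[3]$. Let $(T,u)$ be the sum of the $(T_\alpha,u_\alpha)$ over a basis of $I_N$. The image of $T$ contains $I_N$. It is contained in $I_N$ because the local systems underlying objects of $\cC(U)$ belong to $\cU_N$.
\end{proof}

\subsection{A vanishing theorem on the product of two modular curves}

Fix $y\in Y$. For $X=Y$ or $D$, let $G_X$ be the Tannaka group of $\cC(X)$ at $y$ or $(y,y)$, and let $K_X\subset G_X$ be the Zariski closure of the fundamental group of $X$. Let $\Pi$ be the Tannaka group of the category of Tate structures.

\begin{lem}\label{groups}
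The subgroup $K_X$ is normal in $G_X$, with quotient $\Pi$. The two projections $D\to Y$ induce an isomorphism $K_D\simeq K_Y\times K_Y$.
\end{lem}

\begin{proof}
The group $K_X$ is an extension of $\SL_2$ or of $\SL_2\times\SL_2$ by a prounipotent group, so it has no non-trivial character. By Chevalley's theorem, its image in any algebraic quotient of $G_X$ is the stabilizer of a vector in some representation $A$. That image is then the kernel of the action on $A^{K_X}=H^0(X,A)$, which is a $G_X$-submodule by 2.1. So $K_X$ is normal. The representations of the quotient are the objects with trivial monodromy, so the quotient is $\Pi$.

The map $K_D\to K_Y\times K_Y$ has dense image, hence is surjective. To see that it is injective, it suffices to show that for $A$ in $\cC(D)$ the action of $\Gamma(N)\times\Gamma(N)$ on $A$ extends to $K_Y\times K_Y$. By density, it is enough to treat the two factors separately.

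Let $c$ be a cusp of $Y$, and consider the nearby cycles along $Y\times\{c\}$ with respect to a local parameter at $c$. The local monodromy of $A$ is unipotent there. The nearby cycle functor is exact. It sends $W_i\boxtimes W_{i'}$ to the tensor product of $W_i$ with the limit of $W_{i'}$ at $c$, and this limit is Tate. So it sends $A$ to an object of $\cC(Y)$. The local system of this object is the restriction of $A$ to $\Gamma(N)\times1$, whose action therefore extends to $K_Y$. The second factor is treated in the same way.
\end{proof}

\begin{pro}\label{kunneth}
Let $j\geq1$, let $T$ be Tate, and let $v:T_D\to(W_j\boxtimes W_j)[3]$ be a morphism in $D^b(\cC(D))$. Then the composite
$$
T\longrightarrow R\Gamma(D,W_j\boxtimes W_j)[3]\xrightarrow{\ \pi_j\otimes\pi_j\ }(M_j\otimes M_j)[1]
$$
is zero.
\end{pro}

\begin{proof}
Let $W_j\to R^\bullet$ be the standard injective resolution in the category of all $G_Y$-modules, with $R^i=W_j\otimes\mathcal O(G_Y)^{\otimes(i+1)}$. As $K_Y$ is normal, the $R^i$ are injective $K_Y$-modules. Put $C=(R^\bullet)^{K_Y}$, a complex of $\Pi$-modules.

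By Lem. \ref{groups}, $R^\bullet\boxtimes R^\bullet$ is a resolution of $W_j\boxtimes W_j$ by $G_D$-modules which are injective over $K_D$, and its $K_D$-invariants are $C\otimes C$. By Hochschild--Serre, the inclusion of the invariants induces an isomorphism
$$
R\Hom_\Pi(T,C\otimes C)\simeq R\Hom_{G_D}(T_D,W_j\boxtimes W_j).
$$
So $v$ comes from a morphism $T\to(C\otimes C)[3]$.

The complex $C$ is the filtered union of its bounded finite dimensional subcomplexes, and the cohomology of $\Pi$ commutes with such unions. Hence this morphism factors through $(C_0\otimes C_0)[3]$ for one such subcomplex $C_0$. Ext groups of finite dimensional modules over an affine group scheme are the same whether they are computed among all modules or among finite dimensional ones. So the inclusion $C_0\to R^\bullet$ defines a morphism $e:(C_0)_Y\to W_j$ in $D^b(\cC(Y))$, and $v$ factors in $D^b(\cC(D))$ as
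$$
T_D\longrightarrow(C_0\otimes C_0)_D[3]\xrightarrow{\ e\boxtimes e\ }(W_j\boxtimes W_j)[3].
$$

Let $\beta:C_0\to R\Gamma(Y,W_j)\to M_j[-1]$ be the adjoint of $e$ followed by $\pi_j$. The composite in the statement factors through a shift of
$$
\beta\otimes\beta=(\beta\otimes1)\circ(1\otimes\beta).
$$
The cohomology of $C_0$ is Tate, while $M_j$ has no component of type $(p,p)$. So $\beta$ is zero on cohomology, and so are $\beta\otimes1$ and $1\otimes\beta$. Their composite vanishes by 2.1.
\end{proof}

\subsection{Specialization}\label{special}

Let $\spe$ be the unipotent nearby cycle functor of the function $\chi$ of 2.3, followed by restriction to $D$. It is an exact functor from mixed Hodge modules on $U$ to mixed Hodge modules on $D$. For an object $L$ defined on all of $S'$ there is a natural map $L|_D\to\spe(L)$.

This map is an isomorphism when $L$ is a variation. Indeed, near a point of $D$ the function $\chi$ is a power of a local coordinate, and the monodromy permutes the components of its Milnor fiber transitively. In particular $\spe$ sends standard variations to standard variations, and so it induces an exact functor $\cC(U)\to\cC(D)$.

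Applying $\spe$ to the counit $R\Gamma(U,V)_U\to V$, we get a morphism
$$
s:R\Gamma(U,V)\longrightarrow R\Gamma(D,V).
$$
By naturality, the composite of $R\Gamma(S,V)\to R\Gamma(U,V)$ with $s$ is the restriction to $D$. For the same reason, if $u:T_U\to V[3]$ is a morphism, then $s$ carries the adjoint of $u$ to the adjoint of $\spe(u)$.

\section{The regulator}

\subsection{An extension class}

Fix $j$ with $1\leq j\leq a$. The Hodge structure $(M_j\otimes M_j)(j-a)$ has types $(a+j+2,a-j)$, $(a+1,a+1)$ and $(a-j,a+j+2)$. Let $P$ be the real direct factor formed by the first and last types. The decomposition \eqref{branch} and the map $\pi_j\otimes\pi_j$ give a morphism
$$
\rho:R\Gamma(D,V)_\R\longrightarrow P[-2].
$$

\begin{lem}\label{h2}
There is no non-zero morphism from $H^2(S,V)_\R$ or from $H^2(U,V)_\R$ to $P$.
\end{lem}

\begin{proof}
It is enough to show that $\Gr_F^{a+j+2}$ vanishes on both spaces. We have $a+2<a+j+2<2a+3$, so for $S$ this is 2.4 (b). For $U$ we use the exact sequence
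$$
H^2(S,V)\to H^2(U,V)\to H^1(\cD,V)(-1).
$$
By \eqref{branch} and the K\"unneth formula, $H^1(D,V)(-1)=H^1(D,\Q)(-a-1)$. Its Hodge filtration jumps only in degrees $a+1$ and $a+2$.
\end{proof}

By \eqref{uct} and Lem. \ref{h2}, the morphism $\rho\circ s$ is an element
$$
\varepsilon_U\in\Ext^1(H^3(U,V)_\R,P).
$$
Let $\varepsilon_S$ be its pull-back to $H^3(S,V)_\R$. By section \ref{special}, $\varepsilon_S$ is the restriction $R\Gamma(S,V)_\R\to R\Gamma(D,V)_\R$ followed by $\rho$. Comparing the cones of these morphisms, we see that $\varepsilon_S$ is, up to sign, the push-out along $\rho$ of the extension
\begin{equation}\label{pair}
0\to H^2(D,V)/H^2(S,V)\to H^3(S,D;V)\to H^3(S,V)\to0 .
\end{equation}
The last map is surjective because $D$ is an affine surface.

\begin{pro}\label{vanish}
The restriction of $\varepsilon_U$ to $I_N\otimes\R$ is zero.
\end{pro}

\begin{proof}
Let $(T,u)$ be as in Prop. \ref{lift}. Then $\spe(u):T_D\to V|_D[3]$ is a morphism in $D^b(\cC(D))$. Project it to the $j$-th summand of \eqref{branch} and apply Prop. \ref{kunneth}, after a Tate twist. This shows that the pull-back of $\varepsilon_U$ to $T_\R$ vanishes. The kernel of $T\to I_N$ is Tate, so it has no non-zero morphism to $P$. Hence $\Ext^1(I_N\otimes\R,P)\to\Ext^1(T_\R,P)$ is injective.
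\end{proof}

\subsection{Explicit description of the Eisenstein classes}

For a non-zero real isotropic vector $\ell$, consider the $V$-valued holomorphic form
$$
\omega_\ell=(\ell,\xi(Z))^{-k}\,\xi(Z)^a\,dZ
$$
on $\HH_2$. We construct a primitive of $\omega_\ell-\overline{\omega_\ell}$.

Let $\A_\ell=\{x\in\Lambda_\C\mid Q(x)=0,\ (\ell,x)=1\}$. Projection modulo $\ell$ identifies $\A_\ell$ with the hyperplane $(\ell,\cdot)=1$ of $\Lambda_\C/\C\ell$. So $\A_\ell$ is an affine space of dimension three defined over $\R$. Let
$$
x_\ell:\HH_2\to\A_\ell,\qquad x_\ell(Z)=\xi(Z)/(\ell,\xi(Z)).
$$
There is a translation invariant holomorphic $3$-form $\vol_\ell$ on $\A_\ell$, defined over $\R$, such that $x_\ell^*\vol_\ell=(\ell,\xi(Z))^{-3}dZ$. For $\ell_\infty$ this holds because $z_1,z_2,z_3$ are affine coordinates, and the general case follows by applying $\Sp_4(\R)$.

Put $\Omega_\ell=x^a\vol_\ell$, a closed $V$-valued form on $\A_\ell$. Then $\omega_\ell=x_\ell^*\Omega_\ell$ and $\overline{\omega_\ell}=\overline{x}_\ell^{\,*}\Omega_\ell$. Let $H_\ell(t,Z)=(1-t)\overline{x_\ell(Z)}+t\,x_\ell(Z)$, the barycenter being taken in the affine space $\A_\ell$, and define
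$$
\eta_\ell=\int_0^1\bigl(\iota_{\partial/\partial t}H_\ell^*\Omega_\ell\bigr)\,dt .
$$
The homotopy formula gives $d\eta_\ell=\omega_\ell-\overline{\omega_\ell}$. The construction is equivariant under $\Sp_4(\R)$, and $\eta_{c\ell}=c^{-k}\eta_\ell$ for $c\in\R^\times$. Put
$$
\omega_\varphi=\frac12\sum_{\ell\in\cL}\varphi(\ell)\,\omega_\ell,\qquad
\eta_\varphi=\frac12\sum_{\ell\in\cL}\varphi(\ell)\,\eta_\ell .
$$
Thus $\omega_\varphi=E_\varphi\,\xi^a\,dZ$. By definition, $\Eis_\varphi$ is the restriction of the class $[\omega_\varphi]$ to $U$.

\begin{lem}\label{growth}
The series $\eta_\varphi$ converges absolutely to a smooth form on $S$, and the sum of the norms of its terms has moderate growth. We have $d\eta_\varphi=\omega_\varphi-\overline{\omega_{\overline\varphi}}$.
\end{lem}

\begin{proof}
Measure forms with the invariant metric of $\HH_2$ and the Hodge metric of $V$. The norm of $\eta_\ell$ at $Z$ is an $\Sp_4(\R)$-invariant function of $(\ell,Z)$, homogeneous of degree $-k$ in $\ell$. The group $\Sp_4(\R)\times\R_+^\times$ is transitive on such pairs. So this norm is a constant multiple of $(\det\mathrm{Im}\,Z)^{k/2}|(\ell,\xi(Z))|^{-k}$. The same holds for all covariant derivatives. The sum of these functions over $\cL$ is the real analytic Siegel Eisenstein series, which converges for $k>3$ and has moderate growth.
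\end{proof}

A holomorphic or antiholomorphic $3$-form restricts to zero on $D$. So it defines a class in $H^3(S,D;V)_\C$.

\begin{lem}\label{hodge}
The relative class of $\omega_\varphi$ lies in $F^n$, and that of $\overline{\omega_{\overline\varphi}}$ lies in $\overline F^n$. The real and imaginary parts of $[\omega_\varphi]\in H^3(S,V)_\C$ span a real substructure of type $(n,n)$.
\end{lem}

\begin{proof}
The variation $V$ is a direct factor of the cohomology of degree $2a$ of the fibers of $\cX\to S$, and $\xi(Z)^a$ is the class of $du$ up to a constant. The Leray spectral sequence is split by the multiplication maps of $\cX$. So $H^3(S,D;V)$ is a direct factor of $H^n(\cX,\cX|_D)$, and the class of $\omega_\varphi$ corresponds to a multiple of the class of $E_\varphi\,dZ\wedge du$. By 2.4 (c) this is a logarithmic form of top degree $n$, so its relative class lies in $F^n$. The second assertion follows by conjugation.

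By Lem. \ref{growth}, $[\omega_\varphi]\in F^n\cap\overline F^n$ in $H^3(S,V)_\C$. This space is a direct factor of $H^n(\cX)$, so its weights are at most $2n$. The last assertion follows.
\end{proof}

\subsection{From the regulator to an integral}

For $z=(z_1,z_3)\in\HH\times\HH$, let $p_z\in V_\C^\vee$ be the polynomial
$$
p_z(x)=r(x)^{a-j}\,(x,\xi(z))^j .
$$
For $f,g\in S_w$, where $w=j+2$, put $\Phi_{f,g}=f(z_1)g(z_3)\,p_z\,dz_1\wedge dz_3$. This is a closed $V^\vee$-valued form on $D$. It takes values in the dual of the $j$-th summand of \eqref{branch}, where it is the exterior product of the Eichler--Shimura forms of $f$ and $g$.

\begin{cor}\label{criterion}
If $\Eis_\varphi\in I_N\otimes\C$, then $\int_D\eta_\varphi\wedge\Phi_{f,g}=0$ for all $1\leq j\leq a$ and all $f,g\in S_{j+2}$.
\end{cor}

\begin{proof}
Let $0\to P\to\widetilde H\to H^3(S,V)_\R\to0$ be the push-out of \eqref{pair}. The substructure of Lem. \ref{hodge} maps to $I_N\otimes\R$, so the extension splits over it by Prop. \ref{vanish}. Hence $[\omega_\varphi]$ has a lift in $F^n\widetilde H_\C\cap\overline F^n\widetilde H_\C$.

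Since $a+j+2<n$, we have $F^nP_\C=\overline F^nP_\C=0$. So a lift in $F^n$ is unique, and so is a lift in $\overline F^n$. By Lem. \ref{hodge}, the relative classes of $\omega_\varphi$ and $\overline{\omega_{\overline\varphi}}$ have the same image in $\widetilde H_\C$. Their difference is the relative class of $d\eta_\varphi$. Up to sign, this is the coboundary of the class of the closed form $\eta_\varphi|_D$. Therefore $\rho[\eta_\varphi|_D]=0$ in $P_\C$.

The Eichler--Shimura form of a cusp form is the sum of a closed form with compact support and of the differential of a section decaying exponentially at the cusps. So $\Phi_{f,g}$ differs from a closed form with compact support by the differential of a rapidly decreasing form. By Stokes' theorem, integration against $\Phi_{f,g}$ defines a linear form on $H^2(D,V)_\C$ which can be computed on any representative of moderate growth. It kills the summands of \eqref{branch} other than the $j$-th. For reasons of type, it kills the products of classes in which one factor is a holomorphic modular form. By 2.5 it therefore factors through $\rho$. We conclude by Lem. \ref{growth}.
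\end{proof}

\section{Computation of the integral}

We keep $1\leq j\leq a$ and $w=j+2$. We write $y_i=\mathrm{Im}\,z_i$, and $dA$ for the Lebesgue measure of $\C$.

\subsection{The archimedean computation}

\begin{lem}\label{degenerate}
If $r(\ell)=0$, then $\eta_\ell$ restricts to zero on $\HH\times\HH$.
\end{lem}

\begin{proof}
The linear form $r$ descends to $\Lambda_\C/\C\ell$, so it is a non-constant real affine function on $\A_\ell$. It vanishes on $x_\ell(\HH\times\HH)$ and on the conjugate of this set. So the homotopy $H_\ell$ stays in the complex plane $r=0$, on which $\Omega_\ell$ restricts to zero.
\end{proof}

Let $\ell_0=(1_2,1)$, so that $(\ell_0,\xi(Z))=2z_2-z_1-z_3$. On $\HH\times\HH$ put
$$
\delta=\frac{4y_1y_3}{|z_1+z_3|^2}.
$$

\begin{lem}\label{kernel}
On $\HH\times\HH$, the component of type $(0,2)$ of $p_z(\eta_{\ell_0})$ is
$$
-\frac{(a-j)!\,(a+j+2)!}{(2a+3)!}\;\kappa(z_1,z_3)\,d\bar z_1\wedge d\bar z_3,\qquad
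\kappa(z_1,z_3)=\delta^{a+1}\,\frac{(z_1+z_3)^j}{(\bar z_1+\bar z_3)^2}.
$$
\end{lem}

\begin{proof}
For $x=(m,r)\in\A_{\ell_0}$, let $B$ be the traceless part of $m$. It is a real affine coordinate on $\A_{\ell_0}$. Put $\langle B,\tilde B\rangle=2\,\mathrm{tr}(B\tilde B)$, so that $\langle B,B\rangle=-4\det B$. The equations $2r-\mathrm{tr}\,m=1$ and $r^2=\det m$ give $m=(r-\frac12)1_2+B$ and
\begin{equation}\label{coords}
r(x)=\tfrac14\bigl(1-\langle B,B\rangle\bigr),\qquad
(x,\tilde x)=-Q(x-\tilde x)=-\tfrac14\langle B-\tilde B,B-\tilde B\rangle .
\end{equation}

Now let $B=B(Z)$ be the coordinate of $x=x_{\ell_0}(Z)$. At a point $z\in\HH\times\HH$ we have $\xi(z)=-(z_1+z_3)x$ and $\langle B,B\rangle=1$. Since $(\xi,\bar\xi)=-Q(\xi-\bar\xi)=-4y_1y_3$, we get
$$
\tfrac12\bigl(1-\langle B,\bar B\rangle\bigr)=-(x,\bar x)=\delta .
$$
The point $x_t=H_{\ell_0}(t,z)$ has coordinate $(1-t)\bar B+tB$. By \eqref{coords}, $r(x_t)=t(1-t)\delta$ and $(x_t,x)=-(1-t)^2\delta$. Hence
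\begin{equation}\label{poly}
p_z(x_t)=t^{a-j}(1-t)^{a+j}\,\delta^a\,(z_1+z_3)^j .
\end{equation}

It remains to compute the volume factor. Write $B_i=\partial B/\partial z_i$ at $z$, and $\vol=\vol_{\ell_0}$. By definition $\vol(B_1,B_2,B_3)=-(z_1+z_3)^{-3}$. We have $r(x)=z_2/(2z_2-z_1-z_3)$. Differentiating the first equation of \eqref{coords}, we find that $B_1$ and $B_3$ span $B^\perp$ and that $\langle B,B_2\rangle=2/(z_1+z_3)$. So
$$
\vol(B,B_1,B_3)=\tfrac12(z_1+z_3)^{-2}.
$$
Moreover $B-\bar B\equiv-2\delta\bar B$ modulo $\bar B^\perp$. The coefficient of $d\bar z_1\wedge d\bar z_3$ in $\iota_{\partial/\partial t}H_{\ell_0}^*\vol$ is therefore
$$
(1-t)^2\,\vol(B-\bar B,\bar B_1,\bar B_3)=-(1-t)^2\,\delta\,(\bar z_1+\bar z_3)^{-2}.
$$
We multiply by \eqref{poly} and evaluate the beta integral $\int_0^1t^{a-j}(1-t)^{a+j+2}dt$.
\end{proof}

\begin{lem}\label{reproduce}
Let $g$ be holomorphic on $\HH$, with $y^{w/2}|g|$ bounded. Then
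$$
\int_\HH\kappa(z_1,z_3)\,g(z_3)\,dA(z_3)=-\frac{\pi}{a+2}\,(2iy_1)^j\,g(-\bar z_1).
$$
\end{lem}

\begin{proof}
The function $\zeta=(z_3+\bar z_1)/(z_3+z_1)$ maps $\HH$ onto the unit disc. We have $\delta=1-|\zeta|^2$ and $dA(z_3)=|z_1+z_3|^4(4y_1^2)^{-1}dA(\zeta)$. So the integral equals
$$
\frac1{4y_1^2}\int_{|\zeta|<1}(1-|\zeta|^2)^{a+1}\,G(\zeta)\,dA(\zeta),\qquad G(\zeta)=(z_1+z_3)^w g(z_3).
$$
The function $G$ is holomorphic and is $O(\delta^{-w/2})$. As $w\leq a+2$, the integral converges absolutely. By the mean value property it equals $\pi G(0)/(4y_1^2(a+2))$, and $G(0)=(2iy_1)^wg(-\bar z_1)$.
\end{proof}

\subsection{Unfolding}

The vectors $\ell=(m,r)\in\cL$ with a given $r>0$ correspond to the primitive integral matrices $m$ of determinant $r^2$. Let $\mathcal M_r\subset\SL_2(\Q)$ be the set of the matrices $m/r$. It is stable under $h\mapsto h'$. For $h\in\mathcal M_r$ put
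$$
\ell_h=r\cdot(1,h)\ell_0=(rh',r).
$$
The number of cosets in $\SL_2(\Z)\backslash\mathcal M_r$ is $r^2\prod_{p|r}(1+p^{-1})$, which is at most $r^3$. For $g\in S_w$ define
\begin{equation}\label{hecke}
\cT_\varphi g=\sum_{r\geq1}r^{-k}\sum_{h\in\Gamma(N)\backslash\mathcal M_r}\varphi(\ell_h)\,g|h .
\end{equation}
The function $h\mapsto\varphi(\ell_h)$ is invariant under $\Gamma(N)$ on both sides, so each inner sum belongs to $S_w$. The series converges absolutely for the norm $\sup y^{w/2}|g|$.

\begin{pro}\label{unfold}
There is a constant $c\neq0$, depending only on $a$ and $j$, such that
$$
\int_D\eta_\varphi\wedge\Phi_{f,g}=c\int_Yf(z)\,(\cT_\varphi g)(-\bar z)\,y^j\,dA(z)
$$
for all $f,g\in S_w$. In particular, these integrals all vanish only if $\cT_\varphi=0$ on $S_w$.
\end{pro}

\begin{proof}
By Lem. \ref{degenerate}, and because $\ell$ and $-\ell$ contribute equally,
$$
\eta_\varphi|_{\HH\times\HH}=\sum_{r\geq1}r^{-k}\sum_{h\in\mathcal M_r}\varphi(\ell_h)\,\eta_{(1,h)\ell_0}.
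$$
By Lem. \ref{growth} and the rapid decay of $\Phi_{f,g}$, we may exchange sums and integrals. The group $1\times\Gamma(N)$ acts freely on the $\ell_h$, by $h\mapsto\gamma h$. So we can unfold in the variable $z_3$: the sum over $h$ becomes a sum over $\Gamma(N)\backslash\mathcal M_r$, and $z_3$ runs over $\HH$. By equivariance,
$$
(1,h)^*\bigl(\eta_{(1,h)\ell_0}\wedge\Phi_{f,g}\bigr)=\eta_{\ell_0}\wedge\Phi_{f,g|h}.
$$
Only the component of type $(0,2)$ of $\eta_{\ell_0}$ contributes. Lem. \ref{kernel} and Lem. \ref{reproduce}, applied to $g|h$, give the formula. For the last assertion take $f(z)=\overline{(\cT_\varphi g)(-\bar z)}$, which belongs to $S_w$.
\end{proof}

\subsection{Non-vanishing}

For $\sigma\in\Sp_4(\Z/N)$ put $\varphi^\sigma(\ell)=\varphi(\sigma\ell)$. Let $G_N=\SL_2(\Z/N)$ and $\mathcal S=S_{15}\oplus S_{16}$. Formula \eqref{hecke} defines an operator $\cT_\varphi$ on $\mathcal S$.

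\begin{lem}\label{regular}
The $G_N$-module $\mathcal S$ contains the regular representation, and it embeds in the sum of two copies of it.
\end{lem}

\begin{proof}
Let $\bar Y$ be the compact modular curve, $C$ its divisor of cusps and $\omega$ its Hodge bundle. Then $\omega^2=\Omega^1(C)$ and $S_w=H^0(\bar Y,\omega^w(-C))$. Let $F_1$ and $F_2$ be the fibers of the $j$-invariant over two distinct values other than $0$, $1728$ and $\infty$. Each is the divisor of a modular form of weight $12$.

For $w\geq15$, the bundle $\omega^w(-C-F_1)\simeq\Omega^1\otimes\omega^{w-14}$ has no $H^1$. So $S_w\to H^0(F_1,\omega^w)$ is surjective. For $w\leq24$, the bundle $\omega^w(-C-F_1-F_2)$ has negative degree. So $S_w\to H^0(F_1\cup F_2,\omega^w)$ is injective. Finally $H^0(F_i,\omega^w)$ is induced from the character $-1\mapsto(-1)^w$ of $\{\pm1\}\subset G_N$. The sum of these induced modules for $w=15$ and $w=16$ is the regular representation.
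\end{proof}

\begin{pro}\label{nonzero}
The following statements hold.
\begin{itemize}
\item If $\varphi\neq0$, there is $\sigma\in\Sp_4(\Z/N)$ such that $\cT_{\varphi^\sigma}\neq0$ on $\mathcal S$.
\item If $k$ is even and $\varphi=1$, then $\cT_\varphi\Delta\neq0$.
\end{itemize}
\end{pro}

\begin{proof}
Normalize the Petersson product by the volume, so that $\SL_2(\Q)$ acts by isometries on the cusp forms of all levels. Consider families $(A_\sigma)$, indexed by $\Sp_4(\Z/N)$, of linear maps from $\mathcal S$ to cusp forms. Let $\|A\|^2$ be the average over $\sigma$ of the squared Hilbert--Schmidt norm of $A_\sigma$.

For $h\in\mathcal M_r$, let $\theta_{h,\sigma}$ be the operator $g\mapsto\sum_{\gamma\in G_N}\varphi^\sigma(\ell_{\gamma h})\,g|\gamma$ on $\mathcal S$. Then
$$
\cT_{\varphi^\sigma}g=\sum_{r\geq1}r^{-k}\sum_{h\in\SL_2(\Z)\backslash\mathcal M_r}(\theta_{h,\sigma}g)|h .
$$
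On the regular representation, the squared Hilbert--Schmidt norm of $\sum_\gamma c_\gamma\gamma$ is $|G_N|\sum_\gamma|c_\gamma|^2$. Since $\Sp_4(\Z)$ is transitive on $\cL$, the average over $\sigma$ of $|\varphi^\sigma(\ell)|^2$ is a number $\mu^2>0$ independent of $\ell$. Lem. \ref{regular} now gives
$$
|G_N|\,\mu\leq\|\theta_h\|\leq\sqrt2\,|G_N|\,\mu
$$
for every $h$. There is a single coset with $r=1$. By the triangle inequality, the norm of the family $(\cT_{\varphi^\sigma})$ is at least
$$
|G_N|\,\mu\Bigl(1-\sqrt2\sum_{r\geq2}r^{3-k}\Bigr),
$$
which is positive for $k\geq6$. This proves the first statement.

For $\varphi=1$, the term of index $r$ of $\cT_\varphi\Delta$ is $|G_N|\,r^{-k}\lambda(r)\Delta$, with $\lambda(1)=1$ and $|\lambda(r)|\leq r^3$. The sum is again non-zero.
\end{proof}

\begin{rem}
If $\tau$ denotes Ramanujan's function, then $\sum_{d|r}\lambda(d)=r^{-10}\tau(r^2)$. So for $\varphi=1$,
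$$
\cT_\varphi\Delta=|G_N|\,\frac{L(\Sym^2\Delta,k+10)}{\zeta(k)\,\zeta(2k-2)}\,\Delta .
$$
For $k\geq14$ this $L$-value is non-critical. The corresponding extension class lies in the group $\Ext^1(\R(0),(M_{10}\otimes M_{10})_\R(k+10))$, at the twist predicted by Beilinson's conjectures.
\end{rem}

\section{The main result}

\begin{proof}[Proof of Thm. \ref{main}]
Restriction from $\Mod[N]$ to $\Mod[3N]$ sends $I_N$ into $I_{3N}$ and preserves $\Eis_\varphi$. So we may assume $N\geq3$. Suppose that $\Eis_\varphi\in I_N\otimes\C$.

Conjugation by $\Mod$ preserves $\cU_N$, so $I_N$ is stable under $\Sp_4(\Z/N)$. Hence every $\Eis_{\varphi^\sigma}$ lies in $I_N\otimes\C$. By Cor. \ref{criterion} and Prop. \ref{unfold}, $\cT_{\varphi^\sigma}$ vanishes on $S_w$ for all $\sigma$ and all $w$ with $3\leq w\leq k-1$.

If $k\geq17$, this range contains $15$ and $16$, and the first statement of Prop. \ref{nonzero} forces $\varphi=0$. If $\varphi=1$ and $k\geq14$, the range contains $12$, which contradicts the second statement.
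\end{proof}

\begin{proof}[Proof of Cor. \ref{abelian}]
Take $N=3$, and identify $H^3(\Mod,V)$ with the invariants of $\Sp_4(\Z/3)$ in $H^3(U,V)$. The cubes of the three twists generate the local fundamental group of $U$ at a triple point of the boundary of the Igusa compactification. This point corresponds to the stable curve made of two rational components meeting in three points.

The twists map to a basis of the integral points of the unipotent radical of a Siegel parabolic, which we may take to fix $\ell_\infty$. The coinvariants of $V$ under this group form the line given by $x\mapsto(\ell_\infty,x)^a$, which is the quotient $\Q(-2a)$ of the limit mixed Hodge structure. So the restriction to $\Z^3$ is a morphism of mixed Hodge structures
$$
\mathrm{res}:H^3(\Mod,V)\longrightarrow\Q(-2a-3)=\Q(-n).
$$
It is computed by integration over $\mathrm{Re}\,Z$ modulo translations. So it sends the class of $F\xi^adZ$, for a modular form $F$ of weight $k$ and level one, to a fixed non-zero multiple of the constant term of $F$. Taking $F=E_k$, we see that $\mathrm{res}\neq0$.

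Let $T$ be the space of invariants of $\Sp_4(\Z/3)$ in $I_3$. It contains $I_1$. It is Tate by Prop. \ref{lift}, with weights at most $2n$. So $T_\C$ is the sum of $F^nT_\C$ and of the part of weight less than $2n$, and $\mathrm{res}$ kills the second summand.

Let $\alpha\in F^nT_\C$. It is the class of a logarithmic $n$-form on $\cX|_U$. This form is $F\,dZ\wedge du$, where $F$ is a meromorphic modular form of weight $k$ and level one with at most simple poles along $\cD$. As $k$ is even, $F$ is an even function of $z_2$, so it is holomorphic. Write $F=cE_k+F_0$, where $F_0$ has zero constant term. By 2.4 (c), the class of $F_0$ lies in the part of weight less than $2n$. It also lies in $F^n$ of the complexification of $T_\R+\R\,\Eis_1$, which is a real Tate structure by Lem. \ref{hodge}. So the class of $F_0$ is zero, and $\alpha=c\,\Eis_1$. Thm. \ref{main} gives $c=0$. Hence $\mathrm{res}$ vanishes on $T$, and in particular on $I_1$.
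\end{proof}

\end{document}
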